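\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, paralist}
\usepackage[arrow, matrix]{xy}
\usepackage[british]{babel}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{{\mathcal C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\tor}{\relbar\joinrel\mapstochar\joinrel\rightarrow}
\newdir{ >}{{}*!/-5pt/\dir{>}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}

\begin{document}
\title{A remark on pushouts of Mal'cev relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garner proved that a finitely complete category has well-behaved pushouts of Mal'cev relations precisely when it is Barr-exact and has well-behaved pushouts of pairs of monomorphisms. We give a simpler proof. It writes each Mal'cev relation as the inverse image of a partial isomorphism along two quotient maps, and reads off the pushout from that of the partial isomorphism. Garner's characterisation of pretoposes and his embedding theorem follow.
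\end{abstract}

\section{Introduction}
To push out a span of sets, one must generate an equivalence relation, and in general this calls for zigzags of unbounded length. If both legs of the span are injective, no such process is needed: one just glues two sets along a common subset. Between these cases lie the \emph{Mal'cev}, or \emph{difunctional}, relations, for which any zigzag of length three can be shortened to a single step.

In~\cite{Garner}, Garner studied the \emph{diexact} categories: the finitely complete ones in which Mal'cev relations have pushouts, these being stable and also pullbacks. His central theorem is that such behaviour need only be demanded of equivalence relations and of pairs of monomorphisms. In his terminology, the diexact categories are those which are Barr-exact and \emph{amalgamable}. This theorem leads to both of his other results, which identify pretoposes with the diexact categories having a strict initial object, and embed each small diexact category in a Grothendieck topos.

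The only proof of the central theorem known to us is Garner's, which goes in stages. It begins by invoking a theorem of Lack and Soboci\'nski on the effectiveness of unions~\cite[Theorem~5.1]{LS}. It then treats spans with a regular epimorphic leg, by comparing two coequaliser diagrams. For a general span, it factorises one leg and applies the special case; factorises one of the resulting maps and applies the special case again; shows that the pushout of a certain monomorphism is monic; and finally forms a third pushout and pastes the three together.

Our aim here is to show that these stages can be bypassed. In the category of sets, the pushout of a Mal'cev relation $R \colon A \tor B$ is the union of the images of $A$ and of $B$. The kernels of the maps $p$ and $q$ onto these images are $1 \cup R^oR$ and $1 \cup RR^o$, so both can be written down in advance. We therefore begin by forming $p$ and $q$. A one-line calculation shows that $S = qRp^o$ is a partial isomorphism, that is, a span of monomorphisms, and another shows that
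\[
R = q^oSp\,.
\]
The pushout of $S$ is then the pushout of $R$, and the displayed equation says that it is a pullback. There is no special case, no intermediate pushout square and no pasting. Nor do we need to know that unions are effective, or that pushouts of monomorphisms are monic.

The ingredients have precedents. That a difunctional relation amounts to an isomorphism between quotients of \emph{subobjects} of $A$ and $B$ goes back to Goursat's theorem for groups and to Riguet~\cite{Riguet}; see Lambek~\cite{Lambek} for algebras and Fay~\cite{Fay} for regular categories. We use this description in the opposite order, with subobjects of \emph{quotients}. The relations $1 \cup R^oR$ and $1 \cup RR^o$, and the identity $R(1 \cup R^oR) = R$, occur in~\cite{Garner}, whose successive pushouts reach the same two quotients. What we add is the direct passage from $R$ to $S$, which replaces the staged argument. For completeness we also derive Garner's other two results; these short deductions follow known lines, and we claim no novelty for them.

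\section{The results}
All categories will be finitely complete. We take for granted the elementary theory of regular and coherent categories, as in~\cite[Sections~A1.3 and~A1.4]{Elephant}. A category is \emph{Barr-exact} if every equivalence relation has a coequaliser of which it is the kernel-pair, and regular epimorphisms are stable under pullback. It is a \emph{pretopos} if it also has finite coproducts which are disjoint and stable. Both properties pass to slice categories.

A relation between sets is \emph{Mal'cev} if $a \mathrel R b$, $a' \mathrel R b$ and $a' \mathrel R b'$ together imply $a \mathrel R b'$. A jointly monic span $f \colon A \leftarrow C \rightarrow B \colon g$ in $\C$ is \emph{Mal'cev} if each representable functor takes it to a Mal'cev relation; equivalently, if
\[
(f\pi_1, g\pi_3) \colon C \times_B C \times_A C \to A \times B
\]
factors through $(f,g)$. Equivalence relations, pullback spans and spans with a monic leg are all Mal'cev. A pushout square is \emph{stable} if its pullback along any map into its final vertex is again a pushout. Following~\cite{Garner}, we say that $\C$ is \emph{diexact}, \emph{adhesive} or \emph{amalgamable} if, respectively, every Mal'cev span, every span with a monic leg, or every span with two monic legs has a pushout which is stable and is a pullback. (This use of ``adhesive'' agrees with that of~\cite{LS}, by a result of~\cite{GL} which we shall not need.)

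By an \emph{amalgam} we mean a pushout of a span of monomorphisms. Let us call a functor between Barr-exact amalgamable categories \emph{admissible} if it preserves finite limits, regular epimorphisms and amalgams. Monomorphisms, pullbacks and pushouts in a slice $\C/D$ are those of $\C$. So if $\C$ is Barr-exact and amalgamable, then so are its slices, and the stability of regular epimorphisms and amalgams makes every pullback functor $x^\ast \colon \C/D \to \C/X$ admissible.

\begin{Prop}\label{prop:main}
In a Barr-exact amalgamable category $\C$, every Mal'cev span has a pushout which is also a pullback. These pushouts are preserved by admissible functors.
\end{Prop}

The proof uses the calculus of relations in a regular category, for which see~\cite{FS} or~\cite[Section~A3.1]{Elephant}. A relation $R \colon A \tor B$ is a subobject of $A \times B$. Its opposite is written $R^o$, composition is by pullback and image, and maps are identified with their graphs. A jointly monic span $(f,g)$ represents the relation $R = gf^o$, and is Mal'cev just when $RR^oR \leqslant R$. We need three standard facts.\vskip0.5\baselineskip
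\begin{compactenum}[(a)]
\item Each map $u$ satisfies $1 \leqslant u^ou$ and $uu^o \leqslant 1$. The first is an equality just when $u$ is monic, and the second just when $u$ is regular epimorphic.
\item The pullback of a cospan $(u,v)$ represents $v^ou$. So for $(f,g)$ and $R$ as above, $uf = vg$ just when $R \leqslant v^ou$, and this square is a pullback just when $R = v^ou$. Likewise, $u$ factors through a regular epimorphism $p$ just when $p^op \leqslant u^ou$.
\item Both $f$ and $g$ are monic just when $RR^o \leqslant 1$ and $R^oR \leqslant 1$. (By (a), these inequalities say that $f^of = g^og$, whilst joint monicity says that $f^of \cap g^og = 1$.)
\end{compactenum}

\begin{proof}
Any two subobjects $U$ and $V$ of an object $X$ have a union, namely the image of $U +_{U \cap V} V \to X$, since this map factors through a subobject of $X$ exactly when $U$ and $V$ do. By this description, unions are preserved by admissible functors, and in particular by pullback. Composition with a fixed relation is an inverse image followed by a direct image, and the latter is a left adjoint; so composition distributes over binary unions.

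Now let $R \colon A \tor B$ be represented by a Mal'cev span $(f,g)$, and put
\[
E = 1_A \cup R^oR \qquad \text{and} \qquad F = 1_B \cup RR^o\,.
\]
These are reflexive and symmetric, and $RR^oR \leqslant R$ shows that they are transitive and that
\begin{equation}\label{eq:absorb}
RE = R = FR\,.
\end{equation}
By Barr-exactness there are regular epimorphisms $p \colon A \twoheadrightarrow A'$ and $q \colon B \twoheadrightarrow B'$ with $p^op = E$ and $q^oq = F$. The relation $S = qRp^o$ satisfies
\[
S^oS = pR^oFRp^o = pR^oRp^o \leqslant pEp^o = pp^opp^o = 1\,,
\]
and symmetrically $SS^o \leqslant 1$. By (c), it is a span of monomorphisms $A' \leftarrowtail C' \rightarrowtail B'$. Let $(m,n)$ be its amalgam:
\[
\xymatrix@R=1.6em{
A \ar@{->>}[d]_p & C \ar[l]_f \ar[r]^g \ar@{->>}[d] & B \ar@{->>}[d]^q \\
A' \ar[dr]_m & C' \ar@{ >->}[l] \ar@{ >->}[r] & B' \ar[dl]^n \\
& D
}
\]
We claim that $(mp, nq)$ completes $(f,g)$ to the required square. The amalgam is a pullback, so that $n^om = S$, and hence by~\eqref{eq:absorb}
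\[
(nq)^o(mp) = q^oSp = FRE = R\,.
\]
Thus the square commutes and is a pullback. To see that it is a pushout, suppose that $uf = vg$, that is, $R \leqslant v^ou$. Then $R^oR \leqslant u^ovv^ou \leqslant u^ou$, whence $E \leqslant u^ou$ and so $u = u'p$ for some $u'$. Symmetrically, $v = v'q$. Now
\[
S = qRp^o \leqslant qq^o(v')^ou'pp^o = (v')^ou'\,,
\]
so there is a unique $w$ with $wm = u'$ and $wn = v'$. As $p$ and $q$ are epimorphic, this is the unique $w$ with $wmp = u$ and $wnq = v$.

Finally, an admissible functor $G$ preserves composites, opposites and binary unions of relations, quotients of equivalence relations, and amalgams. It therefore takes the above construction for $(f,g)$ to the same construction for $(Gf,Gg)$, and so preserves the pushout.
\end{proof}

This contains the substance of Garner's central theorem.

\begin{Thm}\label{thm:main}
The following conditions on a finitely complete category $\C$ are equivalent:\vskip0.3\baselineskip
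\begin{compactenum}[(i)]
\item $\C$ is diexact;
\item $\C$ is Barr-exact and adhesive;
\item $\C$ is Barr-exact and amalgamable.
\end{compactenum}
\end{Thm}

Garner traces the implication (ii) $\Rightarrow$ (i), for categories with all pushouts, to Meisen~\cite[Theorem~5.2]{Meisen}. The easy implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) are proved below as in~\cite{Garner}.

\begin{proof}
Assume (iii). By Proposition~\ref{prop:main}, each Mal'cev span has a pushout $D$ which is a pullback. Regarded in $\C/D$, this square is still the pushout of a Mal'cev span, and so is preserved by each of the admissible functors $x^\ast \colon \C/D \to \C/X$. Hence it is stable, and (i) holds.

Assume (i). Spans with a monic leg are Mal'cev, so $\C$ is adhesive. An equivalence relation $(s,t)$ is also Mal'cev, and reflexivity forces the two coprojections of its pushout to be the same map $h$. A pushout with equal coprojections is a coequaliser, and as the square is a pullback, $(s,t)$ is the kernel-pair of $h$. Each pullback of the square is again a pushout with equal coprojections, so each pullback of $h$ is regular epimorphic. Every regular epimorphism arises as such an $h$, being the coequaliser of its kernel-pair. So $\C$ is Barr-exact, which gives (ii); and (ii) plainly implies (iii).
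\end{proof}

We turn to the two consequences, beginning with the description of pretoposes.

\begin{Thm}\label{thm:pretopos}
The pretoposes are exactly the diexact categories with a strict initial object.
\end{Thm}

As Garner points out, Theorem~\ref{thm:main} reduces the diexactness of a pretopos to the classical amalgamation lemma~\cite[Lemma~A1.4.8]{Elephant}. We include a proof of that lemma by the usual construction.

\begin{proof}
Let $\C$ be a pretopos. Being coherent, it has a strict initial object, and composition of relations in it distributes over finite unions, including the empty union $0$. By Theorem~\ref{thm:main}, it is enough to show that $\C$ is amalgamable. Let $R \colon A \tor B$ be a span of monomorphisms, and let $i$ and $j$ be the coprojections into $A + B$, so that $i^oi = 1$, $j^oj = 1$ and $j^oi = 0$. The relation $T = jRi^o$ satisfies $TT = 0$, $T^oT \leqslant 1$ and $TT^o \leqslant 1$. So $1 \cup T \cup T^o$ is an equivalence relation; let $e \colon A + B \twoheadrightarrow D$ be its quotient. Then
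\[
(ej)^o(ei) = j^o(1 \cup T \cup T^o)i = R\,,
\]
so $(ei,ej)$ completes the span to a pullback square. A map $w$ out of $A+B$ factors through $e$ just when $T \leqslant w^ow$, which by (a) means that $R \leqslant (wj)^o(wi)$; so the square is a pushout. It is stable because the construction can be made in the pretopos $\C/D$, and uses only finite limits, finite coproducts, images and quotients, all of which pullback functors preserve.

Conversely, let $\C$ be diexact, and hence Barr-exact, with a strict initial object $0$. By strictness, each span $A \leftarrow 0 \rightarrow B$ has monic legs. Its amalgam is a coproduct, which is disjoint because the square is a pullback, and stable because both the square and the initial object are stable.
\end{proof}

The embedding theorem comes from applying the preservation clause of Proposition~\ref{prop:main} once more, this time to a Yoneda embedding.

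\begin{Thm}\label{thm:embed}
Let $\C$ be a small category with finite limits and pushouts of Mal'cev spans. Then $\C$ is diexact if and only if there is a fully faithful functor from $\C$ to a Grothendieck topos which preserves these limits and pushouts.
\end{Thm}

We use the standard fact that the sheaves for a pullback-stable collection of covering families on a small category form a Grothendieck topos, closed under limits in the category of presheaves; see~\cite[Sections~A2.1, C2.1 and~C2.2]{Elephant}. The argument below for the monicity of coprojections is taken from~\cite{Garner}.

\begin{proof}
Suppose that $J \colon \C \to \E$ is such a functor. The topos $\E$ is diexact by Theorem~\ref{thm:pretopos}, and $J$ preserves Mal'cev spans. So $J$ takes the pushout square of a Mal'cev span to a pullback, and takes each pullback of that square to a pushout. Being fully faithful, $J$ reflects pullbacks and pushouts, and so $\C$ is diexact.

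Now suppose that $\C$ is diexact. If $mf = ng$ is an amalgam, then on pulling it back along $m$, the edge $g$ becomes the pullback of $g$ along itself, which is invertible. By stability, the opposite edge, which is the pullback of $m$ along itself, is invertible too. Thus $m$ is monic, and so likewise is $n$.

Take as covering families the single regular epimorphisms and the pairs of coprojections of amalgams. These are stable under pullback; let $\E$ be the topos of sheaves. A presheaf satisfies the sheaf condition for a regular epimorphism $p$ just when it sends the diagram exhibiting $p$ as the coequaliser of its kernel-pair to an equaliser. It satisfies the condition for $(m,n)$ just when it sends the amalgam to a pullback, since $m$ and $n$ are monic with pullback $(f,g)$. Hence representables are sheaves, and by the Yoneda lemma the resulting fully faithful, limit-preserving functor $\C \to \E$ preserves these coequalisers and amalgams. It is therefore admissible, and so preserves pushouts of Mal'cev spans by Proposition~\ref{prop:main}.
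\end{proof}

\end{document}
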